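\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Absolutely continuous spectrum and wave operators]{Absolutely continuous spectrum and wave operators for multidimensional Schr\"odinger operators with oscillating potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every dimension $d\ge2$, we show that $-\Delta+\dv Q$ has a.c.\ spectrum of infinite multiplicity on $\R^+$ whenever $\sup_{|x|=r}|Q(x)|$ is square integrable in $r$. Slightly faster decay in a single cone also suffices. The M{\o}ller wave operators are constructed under a sharp logarithmic condition.
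\end{abstract}

This paper concerns the operator
\begin{equation}\label{ham}
H=-\Delta+V,\qquad V=\dv Q+W,\qquad x\in\R^d,\quad d\ge2,
\end{equation}
with a slowly decaying vector field $Q$. Its background is a problem of B.~Simon \cite{Si}.

\medskip
{\bf Conjecture.} If $\int V^2(x)(1+|x|)^{1-d}dx<\infty$, then $-\Delta+V$ has a.c.\ spectrum of infinite multiplicity on $\R^+$.
\medskip

Deift and Killip \cite{DK} proved that $L^2$ potentials preserve the a.c.\ spectrum on the line. Becker and Yang \cite{BY} have recently disproved the conjecture for all $d\ge2$, so some further hypothesis is needed. Denisov \cite{D04} proved $\sigma_{ac}(H)=\R^+$ for $d=3$, $W=0$ and
\begin{equation}\label{old}
|Q(x)|+|\dv Q(x)|\le C(1+|x|)^{-1/2-\varepsilon}.
\end{equation}
In \cite{D17}, again for $d=3$, he relaxed this to square summability of the suprema of $|Q|+|\dv Q|$ over unit shells. He also constructed there the wave operators for a wave equation in divergence form. Trace formulas cover $V\in L^{d+1}$, $d\ge3$, with $\hat V$ square integrable near the origin \cite{LNS,S04}, and certain potentials that decay in a cone and are nonnegative outside it \cite{SS}. Under the condition
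\begin{equation}\label{weight}
\int_{|x|>1}\frac{|Q|^2+|W|}{|x|^{d-1}}\,dx<\infty,
\end{equation}
Safronov \cite{S22} obtains the a.c.\ spectrum for bounded $V$ if the negative eigenvalues satisfy $\sum|\lambda_j|^{1/2}<\infty$, a requirement that even short-range potentials can violate. Other results hold for almost every coupling constant \cite{D12,S11}. M{\o}ller wave operators at this rate of decay are known in dimension one \cite{CK,DM} and for random potentials \cite{Bo} (see also \cite{RS}).

Our main result, Theorem \ref{main}, says that a part of $H$ is unitarily equivalent to $-\Delta$ if (\ref{weight}) holds and $H\ge-\mu(|x|)$ for some $\mu\in L^1(\R^+)$. For $W=0$ it applies whenever
\[
\int_1^\infty\sup_{|x|=r}|Q(x)|^2\,dr<\infty .
\]
Thus it extends the theorems on the a.c.\ spectrum of $H$ in \cite{D04,D17} to all dimensions, removes every assumption on $\dv Q$, and gives infinite multiplicity. It has a version with decay in one cone only and no sign condition elsewhere. We also prove that the M{\o}ller wave operators exist under a sharp additional condition, which is much weaker than (\ref{old}). To our knowledge their existence was not known even under (\ref{old}). Finally, we raise the exponent $d+1$ above to any $p<d+\sqrt d$.

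Section 1 explains the hypotheses, and Section 2 contains the basic estimate. The a.c.\ spectrum is treated in Section 3 and the M{\o}ller operators in Section 4. Section 5 is devoted to examples.

We write $m=d-1$, $r=|x|$, $\theta=x/|x|$. The unit sphere is $\Sigma$, and $S_r=r\Sigma$. The norm and inner product of $L^2(\R^d)$ are $\|\cdot\|$ and $\la\cdot,\cdot\ra$, the latter linear in the first entry. The Fourier transform is unitary, and $\cH^{\pm1}$ are the Sobolev spaces. The divergence theorem in $\{|x|>r\}$ gives
\begin{equation}\label{trace}
\|v\|_*:=\sup_{r>0}\|v\|_{L^2(S_r)}\le\|v\|_{\cH^1}.
\end{equation}
Throughout, $Q$ and $W$ are real, and $G=|Q|^2+|W|$ is infinitesimally form bounded with respect to $H_0=-\Delta$. Bounded $G$ is an example. Then $V:\cH^1\to\cH^{-1}$ is bounded, and $H$ is defined by the closed form
\[
h(v,w)=\la\nabla v,\nabla w\ra+\int\big(Wv\bar w-Q\cdot\nabla(v\bar w)\big)dx,\qquad h[v]=h(v,v),
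\]
on $\cH^1$. We put $K=\sqrt{\max(H,0)}$ and $K_0=\sqrt{H_0}$.

\section{Introduction}

Fix a nonempty open set $\Sigma_0\subset\Sigma$ and let $\Gamma=\{x:\ r>1,\ \theta\in\Sigma_0\}$. Denote by $L^2_\Gamma$ the space of $f\in L^2(\R^d)$ with $\hat f(\xi)=0$ for $\xi/|\xi|\notin\Sigma_0$.

\begin{definition}
A function $\nu\in L^1(1,\infty)$ is a \emph{majorant} in $\Gamma$ if
\begin{align}
r^{-2}+r^{-m}\int_{S_r\cap\Gamma}G\,dS&\le\nu(r)\quad\text{for a.e. }r>1,\tag{A}\\
h[v]+\int\nu(|x|)|v|^2dx&\ge0\quad\text{for all }v\in C_c^\infty(\Gamma).\tag{B}
\end{align}
We then write $\Lambda(R)=\int_R^{2R}\nu(r)\,dr$.
\end{definition}

So a majorant exists exactly when (\ref{weight}) holds in $\Gamma$ and $H$ has an integrable radial lower bound there. The next statement gives two ways to find one.

\begin{proposition}\label{prop}
For large $C$, each of the following functions is a majorant provided that it is integrable:

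{\rm(i)} $r^{-2}+C\|G\|_{L^\infty(S_r\cap\Gamma)}$;

{\rm(ii)} $C\big(r^{-2}+\|G\|_{L^s(S_r)}^{2s/(2s-m)}\big)$, where $\max(1,m/2)<s<\infty$.

\noindent In particular, a majorant exists if $Q\in L^{d+1}$ and $W\in L^{(d+1)/2}$.
\end{proposition}

\begin{proof}
Part (i) follows from $h[v]=\|\nabla v-Qv\|^2+\int(W-|Q|^2)|v|^2$. For (ii), note that
\begin{equation}\label{coer}
h[v]\ge\tfrac12\|\nabla v\|^2-2\int G|v|^2dx .
\end{equation}
Let $\nabla'$ be the tangential gradient and $\vartheta=m/(2s)$. The Gagliardo--Nirenberg inequality on $\Sigma$, rescaled to $S_r$, reads
\[
\|v\|^2_{L^{2s/(s-1)}}\le C\big(\|\nabla'v\|_{L^2}^2+r^{-2}\|v\|_{L^2}^2\big)^{\vartheta}\|v\|_{L^2}^{2-2\vartheta}.
\]
By the inequalities of H\"older and Young,
\begin{equation}\label{GN}
\int_{S_r}G|v|^2\le\frac18\int_{S_r}|\nabla'v|^2+C\Big(r^{-2}+\|G\|_{L^s(S_r)}^{2s/(2s-m)}\Big)\int_{S_r}|v|^2 .
\end{equation}
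Together with (\ref{coer}) this gives (B). The choice $v=1$ gives (A). The last assertion is the case $s=(d+1)/2$.
\end{proof}

Here is why (B) is the relevant condition. An outgoing solution of the free wave equation lives near the light cone $t=|x|$. By the classical energy identity, the flux through this cone of a solution of $\Phi_{tt}+H\Phi=0$ is controlled by its energy. That flux is the form $h$ evaluated on the function $\Phi(|x|,x)$. Under (B) we may apply the Cauchy--Schwarz inequality to $h$, and this replaces the $L^1$ condition in Cook's method by an $L^2$ condition. Hyperbolic equations were brought into this subject by Denisov (see \cite{D12,D17}). In contrast with \cite{D04,D17}, we use neither Green's functions nor analyticity in the spectral parameter.

\section{Estimates on the light cone}

We start with two lemmas. The first is the energy identity in the form we need.

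\begin{lemma}\label{flux}
Let $\Phi\in C_c^\infty(\R;D(H))$ and $F=\Phi_{tt}+H\Phi$. Put $\psi_s(x)=\Phi(|x|+s,x)$ and $F^\sharp_s(x)=F(|x|+s,x)$. Then $\psi_s$ is a smooth $\cH^1$-valued function of $s$. With $\dot\psi_s=\partial_s\psi_s$,
\begin{align}
h(\psi_s,w)&=\la F_s^\sharp,w\ra+\la\dot\psi_s,\partial_rw\ra-\la\partial_r\dot\psi_s,w\ra,\qquad w\in\cH^1,\label{id1}\\
h[\psi_0]&=-2\Re\iint_{t>|x|}F\,\overline{\Phi_t}\,dx\,dt.\label{id2}
\end{align}
\end{lemma}

\begin{proof}
Write $\Phi(t)=\int e^{i\sigma t}\varphi_\sigma\,d\sigma$, where $\varphi_\sigma$ is a Schwartz function of $\sigma$ with values in $D(H)$. Let $\chi_\sigma=e^{i\sigma r}\varphi_\sigma$. Then $\psi_s=\int e^{i\sigma s}\chi_\sigma\,d\sigma$, and this integral and its $s$-derivatives converge in $\cH^1$. The potential terms in $h(\chi_\sigma,w)$ and $h(\varphi_\sigma,e^{-i\sigma r}w)$ coincide. Comparing the gradient terms, we get
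\[
h(\chi_\sigma,w)=\la e^{i\sigma r}(H-\sigma^2)\varphi_\sigma,w\ra+i\sigma\big(\la\chi_\sigma,\partial_rw\ra-\la\partial_r\chi_\sigma,w\ra\big).
\]
Integration against $e^{i\sigma s}$ gives (\ref{id1}). For $w=\dot\psi_s$, the last two terms of (\ref{id1}) have a purely imaginary sum. Hence $\partial_sh[\psi_s]=2\Re\la F_s^\sharp,\dot\psi_s\ra$. Since $\psi_s=0$ for large $s$, integration over $s>0$ gives (\ref{id2}).
\end{proof}

From now on, fix $a\in C_c^\infty(\Sigma_0)$ and set $u(x)=r^{-m/2}a(\theta)$. Given $4\le R_1<R_2$, let $\zeta(r)$ be a smooth function equal to $1$ near $[R_1,R_2]$ and supported in $[R_1/2,2R_2]$, with $0\le\zeta\le1$ and $|\zeta'|\le C/r$. Let $\kappa(R_1,R_2)$ be the best constant in
\begin{equation}\label{kappa}
|h(\psi,\zeta u)|\le\kappa(R_1,R_2)\big(\max(h[\psi],0)+\|\psi\|_*^2\big)^{1/2},
\end{equation}
where $\psi\in\cH^1$ has compact support in $\Gamma\cap\{R_1\le r\le R_2\}$.

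\begin{lemma}\label{static}
If $\nu$ is a majorant, then $\kappa(R_1,R_2)^2\le C\int_{R_1/2}^{2R_2}\nu(r)\,dr$.
\end{lemma}

\begin{proof}
Call the last integral $M$; note that $M\le\|\nu\|_1$. By (B), (\ref{trace}) and density, the form $h_\nu(v,w)=h(v,w)+\int\nu v\bar w$ is nonnegative on $\cH^1$ functions with compact support in $\Gamma$. Therefore
\[
|h(\psi,\zeta u)|\le h_\nu[\psi]^{1/2}h_\nu[\zeta u]^{1/2}+CM\|\psi\|_*.
\]
Here $h_\nu[\psi]\le h[\psi]+\|\nu\|_1\|\psi\|_*^2$. By (A),
\[
h_\nu[\zeta u]\le\int\big(2|\nabla(\zeta u)|^2+(G+\nu)|\zeta u|^2\big)dx\le CM.\qedhere
\]
\end{proof}

Fix an interval $I=[k_-,k_+]\subset(0,\infty)$ and let $E=1_I(K)$. Constants may depend on $H$, $I$ and $a$. The projection $E$ maps $L^2$ boundedly into $\cH^1$. By (\ref{trace}), the formula
\[
\la g,y(r)\ra=\int_{S_r}\big(e^{-irK}Eg\big)\,\bar u\,dS,\qquad g\in L^2,
\]
defines a bounded, weakly continuous function $y(r)\in\Ran E$. For a function $B(r,k)$, put
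\[
Y[B]=\int_0^\infty B(r,K)\,y(r)\,dr .
\]
Directly from the definition,
\begin{equation}\label{rep}
E\big(\gamma(|x|)u\big)=Y\big[\gamma(r)e^{-irk}\big],\qquad\gamma\in L^1(\R^+)\cap L^2(\R^+).
\end{equation}
Split $I$ into $N$ consecutive disjoint intervals $I_j$ of equal length, and let
\[
\|B\|_N=\max_j\int\sup_{k\in I_j}|B(r,k)|\,dr .
\]
The vectors $1_{I_j}(K)Y[B]$ are orthogonal, so
\begin{equation}\label{triv}
\|Y[B]\|\le C\sqrt N\,\|B\|_N.
\end{equation}
The following theorem is the basic estimate of the paper.

\begin{theorem}\label{key}
Let $b(r,k)$ be smooth on $\R\times I$ and vanish for $r\notin[R_1,R_2]$. Suppose that
\[
\|\partial_r^nb\|_N\le AN^{1-n},\qquad n=1,2,3.
\]
Then
\[
\|Y[b_r]\|\le C\Big(A\,\kappa(R_1,R_2)\sqrt{\log2N}+\sqrt N\,\|b_{rr}\|_N\Big).
\]
If $\Sigma_0=\Sigma$, the constant $C$ does not depend on $R_1,R_2$. Otherwise it depends on them only through an upper bound for $R_2/R_1$.
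\end{theorem}

\begin{proof}
We may take $A=1$. Then $|\partial_r^nb|\le N^{-n}$ for $n=0,1,2$. Let $g\in\Ran E$, $\|g\|=1$, and put $\Phi^0(t)=\bar b(t,K)e^{-itK}g$. Then
\[
F^0:=\Phi^0_{tt}+H\Phi^0=\alpha(t,K)e^{-itK}g,\qquad\Phi^0_t=\beta(t,K)e^{-itK}g,
\]
where $\alpha=\bar b_{tt}-2ik\bar b_t$ and $\beta=\bar b_t-ik\bar b$. Also $\|\Phi^0\|_{\cH^1}+\|\Phi^0_t\|\le C$.

If $\Sigma_0=\Sigma$, let $\rho=1$. Otherwise let $\rho=\rho_0(\theta)\rho_1(r/R_1)$. Here $\rho_0\in C_c^\infty(\Sigma_0)$ is real and equals $1$ near $\supp a$, while $\rho_1$ is real and smooth, vanishes on $[0,1/4]$ and equals $1$ on $[1/2,\infty)$. We apply Lemma \ref{flux} to $\Phi=\rho\Phi^0$. For this function
\[
F=\rho F^0+F^1,\qquad F^1=-2\nabla\rho\cdot\nabla\Phi^0-\Phi^0\Delta\rho,\qquad\|F^1(t)\|\le C/R_1.
\]
The functions $\psi_0$, $\dot\psi_0$ and $F_0^\sharp$ have compact support in $\Gamma\cap\{R_1\le r\le R_2\}$, and $\|\psi_0\|_*\le C$ by (\ref{trace}).

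Take $s=0$ and $w=\zeta u$ in (\ref{id1}). After integration by parts, the last two terms become $\la\dot\psi_0,(2\partial_r+m/r)u\ra$, which is zero. On the support of $u$ in the annulus we have $\rho=1$ and $F^1=0$. Thus
\begin{equation}\label{pair}
h(\psi_0,\zeta u)=\int\la\alpha(r,K)g,y(r)\ra\,dr=\la g,\,Y[b_{rr}]+2iKY[b_r]\ra .
\end{equation}

We claim that
\begin{equation}\label{log}
|h[\psi_0]|\le C\log2N .
\end{equation}
The contribution of $F^1$ to (\ref{id2}) is zero if $\Sigma_0=\Sigma$ and at most $CR_2/R_1$ otherwise. To treat $F^0$, let $k_j$ be the center of $I_j$, let $g_j=1_{I_j}(K)g$, and put
\[
P_j(t)=\alpha(t,K)e^{-it(K-k_j)}g_j,\qquad Z_l(t)=\beta(t,K)e^{-it(K-k_l)}g_l .
\]
We have to bound $\sum_{j,l}J_{jl}$, where
\[
J_{jl}=\int\rho^2(x)\int_{|x|}^\infty e^{-it(k_j-k_l)}P_j\overline{Z_l}\,dt\,dx .
\]
Since $|k-k_j|\le C/N$ on $I_j$, the assumptions on $b$ give
\[
\int\big(\|P_j\|+N\|\partial_tP_j\|\big)dt\le C\|g_j\|,\qquad\sup_t\big(\|Z_l\|+N\|\partial_tZ_l\|\big)\le C\|g_l\| .
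\]
Hence $|J_{jj}|\le C\|g_j\|^2$. For $j\ne l$, integrate by parts in $t$ with $x$ fixed. The boundary value of $|P_j\overline{Z_l}|$ is at most $\int|\partial_t(P_j\overline{Z_l})|dt$, so
\[
|J_{jl}|\le\frac{C}{|k_j-k_l|}\iint\big|\partial_t(P_j\overline{Z_l})\big|\,dx\,dt\le\frac{C\|g_j\|\|g_l\|}{|j-l|}.
\]
As $\sum\|g_j\|^2=1$, the Schur test proves (\ref{log}).

By (\ref{kappa}), (\ref{pair}) and (\ref{log}), we have $\|Y[b_{rr}]+2iKY[b_r]\|\le C\kappa\sqrt{\log2N}$. It remains to use (\ref{triv}) and the inequality $K\ge k_-$ on $\Ran E$.
\end{proof}

\section{Absolutely continuous spectrum}

We first record some properties of free waves. Let $c\in C_c^\infty(k_-,k_+)$ and define $f$ by
\begin{equation}\label{f}
\hat f(k\theta)=e^{i\pi m/4}k^{-m/2}c(k)a(\theta).
\end{equation}
As $I$, $c$ and $a$ vary, these functions span a dense subspace of $L^2_\Gamma$. For $n=1$ or $n=2$, put
\[
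f_t=e^{-itK_0^n}f,\qquad\gamma_t(r)=(2\pi)^{-1/2}\int c(\tau)e^{i(\tau r-t\tau^n)}d\tau .
\]

\begin{lemma}\label{free}
Assume that $R^{-m}\int_{\Gamma\cap\{R<r<2R\}}G\,dx\to0$ as $R\to\infty$; this follows from {\rm(A)}. Then, as $t\to+\infty$,

{\rm(i)} $\|f_t-\gamma_t(|x|)u\|\to0$;

{\rm(ii)} $\|Vf_t\|_{\cH^{-1}}=o(t^{(1-n)/2})$;

{\rm(iii)} $\|(\varphi(H)-\varphi(H_0))f_t\|\to0$ for every continuous $\varphi$ vanishing at infinity.

\noindent In particular, $\|(1-E)f_t\|\to0$.
\end{lemma}

\begin{proof}
We use the standard stationary phase bounds. One has $|f_t|+|\nabla f_t|\le Ct^{-(m+n-1)/2}$. There is also a smooth cutoff $\varrho$, with compact support in $\{x\ne0:\theta\in\Sigma_0\}$, such that $\|(1-\varrho(x/t))f_t\|_{\cH^1}=O(1/t)$.

For $n=2$, part (i) follows from the formula
\begin{equation}\label{dollard}
e^{-itH_0}f=(2it)^{-d/2}e^{ir^2/4t}\hat f(x/2t)+o(1)\quad\text{in }L^2
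\end{equation}
and its one-dimensional version for $\gamma_t$. For $n=1$, stationary phase on $\Sigma$ gives $f_t=\gamma_tu+O(t^{-m/2-1})$ in any region $t/C<r<Ct$. This error is $O(t^{-1/2})$ in $L^2$, and both functions tend to zero in $L^2$ outside such a region.

For $v\in C_c^\infty$, the form boundedness of $G$ gives $\|Vv\|_{\cH^{-1}}\le C\|G^{1/2}(|v|+|\nabla v|)\|$. Taking $v=\varrho(x/t)f_t$, we get (ii).

The functions $\varphi$ for which (iii) holds with every $f\in L^2_\Gamma$ form a closed algebra. This algebra contains $(\lambda-z)^{-1}$ for $z\notin\R$, by (ii) and the resolvent identity, because $(H_0-z)^{-1}$ preserves the class (\ref{f}). The Stone--Weierstrass theorem gives (iii). For the last claim, take $\varphi$ supported in $(k_-^2,k_+^2)$ with $\varphi(H_0)f=f$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $d\ge2$, and suppose that there is a majorant in $\Gamma$. Assume that either

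{\rm(a)} $\Sigma_0=\Sigma$, or

{\rm(b)} $\sum_{j\ge0}\Lambda(2^j)^{1/2}<\infty$.

\noindent Then the limit
\[
\Omega f=\lim_{t\to+\infty}e^{itK}e^{-itK_0}f
\]
exists for every $f\in L^2_\Gamma$. The range of $\Omega$ reduces $H$, and the part of $H$ in it is unitarily equivalent to $-\Delta$. Hence $H$ has a.c.\ spectrum of infinite multiplicity at almost every positive energy. In case {\rm(a)}, $\sigma_{ac}(H)=\sigma_{ess}(H)=[0,\infty)$.
\end{theorem}

\begin{proof}
Fix $\eta\in C_c^\infty(1,2)$ with $\eta\ge0$ and $\int\eta=1$, and let $\eta_\ell(r)=\ell^{-1}\eta(r/\ell)$. For $4\le R\le R'$, apply Theorem \ref{key} with $N=1$ and $b_r=\eta_R-\eta_{R'}$:
\[
\|Y[\eta_R]-Y[\eta_{R'}]\|\le C\big(\kappa(R,2R')+R^{-1}\big).
\]
In case (a) this holds for all $R'$, and the right side tends to zero by Lemma \ref{static}. In case (b) we use it for $R'\le2R$, and the right side is summable over dyadic $R$. In both cases the limit
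\begin{equation}\label{yinf}
y_\infty=\lim_{R\to\infty}Y[\eta_R]
\end{equation}
exists. Next fix $\ell\ge1$ and take $b_r=\eta_\ell(r-t)-\eta_t(r)$. For $t\ge2\ell$ the function $b$ is supported in $[t,2t]$, so
\begin{equation}\label{yl}
\limsup_{t\to\infty}\|Y[\eta_\ell(r-t)]-y_\infty\|\le C/\ell .
\end{equation}

Let $f$ be given by (\ref{f}), let $n=1$, and write $\Omega(t)f=e^{itK}f_t$. Now $\gamma_t(r)=\gamma(t-r)$, where $\gamma$ is a Schwartz function with $\int\gamma(s)e^{iks}ds=\sqrt{2\pi}\,c(k)$. By (\ref{rep}) and Lemma \ref{free},
\[
\Omega(t)f=Y\big[\gamma(t-r)e^{ik(t-r)}\big]+o(1).
\]
Choose $\varphi\in C_c(0,\infty)$ equal to $1$ on $I$. Applying Lemma \ref{free}(iii) to $\varphi(K)$ and to $e^{-i\sigma K}\varphi(K)$, we get $(e^{-i\sigma K}-e^{-i\sigma K_0})f_t\to0$. In other words, $\Omega(t+\sigma)f-\Omega(t)f\to0$ for each fixed $\sigma$. Average in $\sigma$ against $\eta_\ell$. By dominated convergence,
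\[
\Omega(t)f=Y[B]+o(1),\qquad B(r,k)=\int\eta_\ell(r-t+s)\gamma(s)e^{iks}ds .
\]
Moreover,
\[
\int\sup_k\big|B(r,k)-\sqrt{2\pi}\,c(k)\eta_\ell(r-t)\big|\,dr\le\|\eta_\ell'\|_{L^1}\int|s\gamma(s)|\,ds\le C/\ell .
\]
Combine this with (\ref{triv}) and (\ref{yl}), and let $\ell\to\infty$. The result is
\begin{equation}\label{Omega}
\lim_{t\to\infty}\Omega(t)f=\sqrt{2\pi}\,c(K)y_\infty .
\end{equation}
By density, $\Omega$ exists on all of $L^2_\Gamma$.

The operator $\Omega$ is an isometry, and $e^{isK}\Omega=\Omega e^{isK_0}$. So its range reduces $K$ and is orthogonal to $\ker K$. On the orthogonal complement of $\ker K$ we have $H=K^2$. Thus the part of $H$ in $\Ran\Omega$ is equivalent to the part of $H_0$ in $L^2_\Gamma$, that is, to multiplication by $k^2$ in $L^2(\R^+;L^2(\Sigma_0))$. Since $L^2(\Sigma_0)$ has infinite dimension, this operator is equivalent to $-\Delta$.

In case (a), let $v$ be supported in $\{r>R\}$. By (B) and (\ref{trace}), $h[v]\ge-\|v\|_{\cH^1}^2\int_R^\infty\nu$. Also $\|v\|_{\cH^1}^2\le2h[v]+C\|v\|^2$. Hence $h[v]\ge-o(1)\|v\|^2$ as $R\to\infty$, and Persson's localization argument excludes negative essential spectrum.
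\end{proof}

Remark. We do not know whether (B) can be omitted. We make no claim that $\Omega$ is complete or that the singular spectrum is empty.

\section{M{\o}ller wave operators}

The invariance principle suggests that $K$ can be replaced by $H$ in Theorem \ref{main}. This turns out to cost a logarithm. On the half-line, a related logarithmic loss appears in the work of Denisov and Mohamed \cite{DM}, who use a Menchov--Rademacher theorem.

\begin{theorem}\label{moller}
In addition to the hypotheses of Theorem \ref{main}, assume that
\begin{equation}\label{logcond}
\Lambda(R)\log R\to0,\qquad R\to\infty .
\end{equation}
Then $\lim_{t\to+\infty}e^{itH}e^{-itH_0}f=\Omega f$ for every $f\in L^2_\Gamma$.
\end{theorem}

Complex conjugation gives the limit as $t\to-\infty$ for the opposite cone.

\begin{proof}
Let $f$ be given by (\ref{f}) and let $n=2$. The projection $E$ extends to a bounded map $\cH^{-1}\to L^2$. By Lemma \ref{free}(ii),
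\[
\partial_t\big(Ee^{itH}f_t\big)=ie^{itH}EVf_t=o(t^{-1/2}).
\]
So $Ee^{itH}f_t$ changes by $o(1)$ when $t=T+\sigma\sqrt T$ and $0\le\sigma\le2$. Average in $\sigma$ against $\eta$. By Lemma \ref{free} and (\ref{rep}),
\[
e^{iTH}f_T=Y[B]+o(1),\qquad B(r,k)=\int\eta(\sigma)e^{i(tk^2-rk)}\gamma_t(r)\,d\sigma .
\]
In the integral defining $\gamma_t$, substitute $\tau=k+\xi/\sqrt T$. With $z=(r-2kT)/\sqrt T$ and $\tilde\eta(\lambda)=\int\eta(\sigma)e^{-i\sigma\lambda}d\sigma$, we find
\[
B=(2\pi T)^{-1/2}\int e^{i\xi z}p(\xi)\,d\xi,\qquad p(\xi)=c\Big(k+\frac{\xi}{\sqrt T}\Big)e^{-i\xi^2}\,\tilde\eta\Big(2k\xi+\frac{\xi^2}{\sqrt T}\Big).
\]
On the support of $p$ we have $2k+\xi/\sqrt T\in[2k_-,2k_+]$. Hence $p$ is bounded in the Schwartz class uniformly in $k\in I$ and $T\ge1$. For all $j,M\ge0$ it follows that
\begin{equation}\label{Best}
|\partial_r^jB|\le C_{j,M}T^{-(j+1)/2}(1+|z|)^{-M},\qquad\int_\R B\,dr=\sqrt{2\pi}\,c(k).
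\end{equation}

Take $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[k_-,3k_+]$. Put $B_1=\chi(r/T)B$ and $c_1(k)=\int B_1\,dr$. By (\ref{Best}),
\[
\|Y[B-B_1]\|=O(1/T),\qquad c_1=\sqrt{2\pi}\,c+O(1/T).
\]
The function
\[
b(r,k)=\int_0^r\big(B_1(r',k)-c_1(k)\eta_T(r')\big)dr'
\]
vanishes for $r\notin[T/L,LT]$, with $L$ independent of $T$. Let $N=\lceil\sqrt T\rceil$. When $k$ runs over one interval $I_j$, the variable $z$ changes by $O(1)$. So (\ref{Best}) gives $\|\partial_r^jb\|_N\le CN^{1-j}$ for $j=1,2,3$. By Theorem \ref{key},
\[
\|Y[B_1]-c_1(K)Y[\eta_T]\|\le C\big(\kappa(T/L,LT)\sqrt{\log T}+T^{-1/4}\big).
\]
This tends to zero by Lemma \ref{static} and (\ref{logcond}). In view of (\ref{yinf}) and (\ref{Omega}), we have $e^{iTH}f_T\to\Omega f$. Density finishes the proof.
\end{proof}

Condition (\ref{logcond}) cannot be weakened to boundedness. Our example is modeled on the chirp with which Muscalu, Tao and Thiele \cite{MTT} disproved an endpoint multilinear estimate. See \cite{D26} for a recent counterexample in the related nonlinear Carleson problem.

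\begin{theorem}\label{counter}
For each $d\ge2$ there is a smooth radial field $Q$ with
\[
\int_1^\infty\sup_{S_r}|Q|^2dr<\infty,\qquad|Q|+|\dv Q|\le C(r\log r)^{-1/2}\quad(r\ge2),
\]
such that $e^{itH}e^{-itH_0}$ has no strong limit as $t\to+\infty$ for $H=-\Delta+\dv Q$. For this operator, Theorem \ref{main}{\rm(a)} applies with $\Lambda(R)=O(1/\log R)$.
\end{theorem}

\begin{proof}
Take a real $\chi\in C_c^\infty(1/2,5)$ equal to $1$ on $[1,4]$. For $n\ge2$ put $T_n=e^{n^2}$ and $\beta_n=(T_n\log T_n)^{-1/2}$, and let
\[
Q(x)=\sum_{n\ge2}2\beta_nT_n\,\frac{x}{r^2}\,\chi(r/T_n)\sin\frac{r^2}{2T_n}.
\]
The summands have disjoint supports, and $\sum\beta_n^2T_n<\infty$. This gives the stated bounds, and Proposition \ref{prop}(i) gives the majorant. We now drop the index $n$. For $T\le r\le4T$,
\[
V=\beta\big(e^{ir^2/2T}+e^{-ir^2/2T}\big)+O(\beta/T).
\]

Fix $f\ne0$ with $\hat f\in C_c^\infty(\{1<|\xi|<2\})$. We construct an approximate solution between the times $t_1=2T/3$ and $t_2=T-T^{3/4}$. Put
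\[
\phi_j=\frac{r^2}{4t}+\frac{jr^2}{2T},\qquad p_j=-\partial_t\phi_j-|\nabla\phi_j|^2=-\frac{jr^2(T+jt)}{tT^2}.
\]
For any amplitude $A$ we have
\[
(i\partial_t+\Delta)\big(t^{-d/2}e^{i\phi_j}A\big)=t^{-d/2}e^{i\phi_j}\Big(p_jA+i\Big(\partial_t+2\nabla\phi_j\cdot\nabla+\frac{jd}{T}\Big)A+\Delta A\Big).
\]
With $\xi=x/2t$, define
\[
A_0=(2i)^{-d/2}\hat f(\xi)\exp\Big(-\frac{i\beta^2T}{4|\xi|^2}\log\frac{t}{2(T-t)}\Big),
\]
\[
A_{\pm1}=\frac{\beta A_0}{p_{\pm1}},\qquad A_{-2}=\frac{\beta A_{-1}}{p_{-2}},\qquad\Psi=t^{-d/2}\sum_{j=-2}^1e^{i\phi_j}A_j .
\]
These functions are supported in $T\le r\le4T$, and
\begin{equation}\label{transport}
i\big(\partial_t+t^{-1}x\cdot\nabla\big)A_0=\beta A_{-1}.
\end{equation}

Let $\delta=T-t$. On the support, $|p_1|$ and $|p_{-2}|$ are comparable to $1$, and $p_{-1}$ is comparable to $\delta/T$. The exponent in $A_0$ is bounded, because $\beta^2T=1/\log T$. Thus $A_0,A_1,A_{-1},A_{-2}$ are bounded by constant multiples of $1$, $\beta$, $\beta T/\delta$, $\beta^2T/\delta$, respectively. Each $x$-derivative multiplies these bounds by $C/T$, and a $t$-derivative multiplies them by $C/\delta$.

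In $(i\partial_t+\Delta-V)\Psi$, the terms containing $\beta A_0$ cancel against $p_{\pm1}A_{\pm1}$. The two terms containing $\beta A_{-1}$ cancel against $p_{-2}A_{-2}$ and the left side of (\ref{transport}). What remains satisfies
\[
\|(i\partial_t-H)\Psi\|\le C\big(T^{-2}+\beta T\delta^{-2}+\beta^2+\beta^3T\delta^{-1}\big).
\]
Its integral over $[t_1,t_2]$ is $O(T^{-1}+\beta T^{1/4}+1/\log T+\beta)$, which tends to zero. By Duhamel's formula,
\[
e^{it_2H}\Psi(t_2)-e^{it_1H}\Psi(t_1)\to0,\qquad n\to\infty .
\]
The amplitudes with $j\neq0$ are $O(\beta T^{1/4})=o(1)$. The logarithm in $A_0$ vanishes at $t_1$ and equals $\frac14\log T+O(1)$ at $t_2$. So (\ref{dollard}) gives
\[
\Psi(t_1)=e^{-it_1H_0}f+o(1),\qquad\Psi(t_2)=e^{-it_2H_0}g+o(1),
\]
where $\hat g=e^{-i/(16|\xi|^2)}\hat f$. If the strong limit existed, it would be an isometry taking the same value at $f$ and $g$. This is impossible, since $f\ne g$.
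\end{proof}

\section{Applications}

Example 1. Suppose that $Q$ and $W$ are bounded and
\[
|Q|^2+|W|\le\frac{C}{r(\log r)^{1+\varepsilon}},\qquad r\ge2 .
\]
By Proposition \ref{prop}(i), Theorems \ref{main} and \ref{moller} apply with $\Sigma_0=\Sigma$. By Theorem \ref{counter}, the conclusion of Theorem \ref{moller} fails for $\varepsilon=0$. This class contains all potentials satisfying (\ref{old}). It also contains exponentially large ones, such as
\[
V=\frac{\partial}{\partial x_1}\,\frac{\sin e^{x_1}}{(1+|x|^2)^\gamma},\qquad\gamma>1/4 .
\]
If $Q$ and $W$ are bounded and $|Q|^2+|W|\le Cr^{-1}(\log r)^{-2-\varepsilon}$ for $r\ge2$ in just one cone, however narrow, both theorems apply in that cone.

\medskip
Example 2. The exponent $d+1$ in Proposition \ref{prop} can be exceeded.

\begin{theorem}\label{Lp}
Let $Q\in L^p(\R^d)$ and $W\in L^{p/2}(\R^d)$, where $d+1\le p<d+\sqrt d$. Then the M{\o}ller wave operators exist on $L^2(\R^d)$, and $H$ has a.c.\ spectrum of infinite multiplicity on $\R^+$.
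\end{theorem}

\begin{proof}
The function $G\in L^{p/2}$ is infinitesimally form bounded. Take $\Sigma_0=\Sigma$, $R_1=R$ and $R_2=LR$, and let $\psi$ be as in (\ref{kappa}). Integrate (\ref{GN}) in $r$ with $s=p/2$, and use H\"older's inequality:
\[
\int G|\psi|^2\le\tfrac18\|\nabla\psi\|^2+C_LR^{1-2/(p-m)}\|\psi\|_*^2 .
\]
Together with (\ref{coer}), this gives
\[
\|\nabla\psi\|^2+\|G^{1/2}\psi\|^2\le C_LR^{1-2/(p-m)}\big(\max(h[\psi],0)+\|\psi\|_*^2\big).
\]
By H\"older's inequality again, $R^{-m}\int_{r<2LR}G\le C_LR^{1-2d/p}$. So the hypothesis of Lemma \ref{free} holds, and
\[
\|\nabla(\zeta u)\|^2+\|G^{1/2}\zeta u\|^2\le C_LR^{1-2d/p}.
\]
The Cauchy--Schwarz inequality, applied to each term of $h(\psi,\zeta u)$, now yields
\[
\kappa(R,LR)\le C_LR^{-\sigma},\qquad\sigma=\frac dp+\frac1{p-m}-1=\frac{d-(p-d)^2}{p(p-m)}>0 .
\]
The construction of $\Omega$ in Theorem \ref{main}(b) and the proof of Theorem \ref{moller} use the majorant only through Lemma \ref{free} and two facts: $\kappa(R,LR)$ is bounded by a quantity summable over dyadic $R$, and $\kappa(R,LR)\sqrt{\log R}\to0$. Both facts hold here.
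\end{proof}

For instance, let $d\ge3$ and $V\in L^p$, with $p$ as above and $\hat V$ square integrable near the origin. Let $\chi$ be a smooth even cutoff to a small neighborhood of the origin. Then $W=\chi(-i\nabla)V$ lies in $L^2\cap L^\infty\subset L^{p/2}$, and $Q=\nabla\Delta^{-1}(V-W)$ lies in $L^p$. So Theorem \ref{Lp} applies. For $p=d+1$, the a.c.\ spectrum was obtained in \cite{LNS,S04}.

\medskip
Example 3 (Random potentials). Let $\phi\in C_c^\infty(\R^d)$ be real, and let the points $x_j$ satisfy $|x_j-x_l|\ge1$ for $j\ne l$. Put
\begin{equation}\label{rand}
V(x)=\sum_j\xi_j\phi(x-x_j),
\end{equation}
where the $\xi_j$ are independent real random variables with $\mathbb E\xi_j=0$ and $|\xi_j|\le C(1+|x_j|)^{-\gamma}$, $\gamma>1/2$. The idea of writing such a $V$ as a divergence is taken from \cite{D04}. There $d=3$, all odd moments vanish, and the conclusion is $\sigma_{ac}=\R^+$. Wave operators on $\mathbb Z^2$ in the same range of $\gamma$ are due to Bourgain \cite{Bo}.

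\begin{theorem}
Let $d\ge2$. Almost surely, the M{\o}ller wave operators for the potential {\rm(\ref{rand})} exist. The a.c.\ spectrum has infinite multiplicity on $\R^+$, and this remains true after any bounded real change of $V$ outside a cone.
\end{theorem}

\begin{proof}
We may assume $\gamma<1$. The field $P=\nabla\Delta^{-1}\phi$ satisfies $\dv P=\phi$ and $|P|+|\nabla P|\le C(1+|x|)^{1-d}$. Let $Q=\sum\xi_jP(x-x_j)$. Splitting the sum at $|x_j|=|x|/2$, we get
\[
\sum_j(1+|x_j|)^{-2\gamma}(1+|x-x_j|)^{2-2d}\le C(1+|x|)^{-2\gamma}\log(2+|x|).
\]
Fix $1/2<\gamma_2<\gamma_1<\gamma$. By the Marcinkiewicz--Zygmund inequality, for each $q\ge2$ the series for $Q(x)$ and $\nabla Q(x)$ converge in the $q$-th mean, and
\[
\mathbb E\big(|Q(x)|^q+|\nabla Q(x)|^q\big)\le C_q(1+|x|)^{-q\gamma_1}.
\]
Choose $q>d/(\gamma_1-\gamma_2)$; then also $q>d$. Almost surely, $\dv Q=V$ and $(1+|x|^2)^{\gamma_2/2}Q$ belongs to the Sobolev space $W^{1,q}(\R^d)\subset L^\infty$. Thus $|Q|\le C(1+|x|)^{-\gamma_2}$ with a random constant, and Example 1 applies. A change of $V$ outside a cone is absorbed into $W$.
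\end{proof}

\end{document}
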